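\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BN{\mathbb{N}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BR{\mathbb{R}}
\newcommand\cM{\mathscr{M}}
\newcommand\fT{\mathfrak{T}}
\newcommand\fS{\mathfrak{S}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\One{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\vol{\operatorname{vol}}

\begin{document}

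\title[The maximal operator at the critical exponent]{The Hardy--Littlewood maximal operator at the critical exponent on trees and Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centred Hardy--Littlewood maximal operator is bounded on $L^\tau$, where $\tau=\log_ab$, on every tree with $(a,b)$-bounded geometry and $2\le a<b\le a^2$. The best previous estimates were of weak type for $b<a^2$ and of restricted weak type for $b=a^2$. This completes the list of exponents for which the operator is bounded on all such trees. We obtain the corresponding strong type estimate under a lower bound on the volume of balls, and we show that $L^\tau$ cannot be replaced by a larger Lorentz space $L^{\tau,q}$. We also prove boundedness on $L^{k_2/k_1}$ for Cartan--Hadamard manifolds with curvature between $-k_2^2$ and $-k_1^2$, where $0<k_1<k_2\le 2k_1$.
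\end{abstract}

\maketitle

\section{Introduction}

This paper settles the behaviour of the centred Hardy--Littlewood maximal operator at the critical exponent, on trees with bounded geometry and on simply connected manifolds with pinched negative curvature.

Consider a locally finite tree $\fT$ with its graph distance $d$ and the counting measure. Write $|E|$ for the cardinality of $E$, and $B_r(x)$ and $S_r(x)$ for the closed ball and the sphere of radius $r$ about $x$. The centred maximal operator is
$$
\cM f(x):=\sup_{r\in\BN}\,\frac1{|B_r(x)|}\sum_{y\in B_r(x)}|f(y)|.
$$
For integers $2\le a<b$, the class $\Upsilon_{a,b}$ of trees with \emph{$(a,b)$-bounded geometry} consists of the trees whose vertices all have between $a+1$ and $b+1$ neighbours. Put $\tau:=\log_ab$.

On the homogeneous tree $\fT_b$ of degree $b+1$ the operator $\cM$ is of weak type $(1,1)$ \cite{NT,CMS}. The class $\Upsilon_{a,b}$ was studied by Levi, Meda, Santagati and Vallarino. Their main result \cite[Theorem~3.2]{LMSV} has two parts. The first says that if $b\le a^2$, then $\cM$ is of restricted weak type $(\tau,\tau)$, and so is bounded on $L^p(\fT)$ for $p>\tau$. The second says that if
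\begin{equation}\label{f: lower}
|B_r(x)|\ge c\,\al^r\qquad\forall x\in\fT\quad\forall r\in\BN
\end{equation}
and $b\le\al^2$, then the same is true with $\log_\al b$ in place of $\tau$. The proofs compare $\cM$ with an operator on $\fT_b$, and use the Kunze--Stein phenomenon and a theorem of Veca \cite{V}. The same authors found a tree $\fS_{a,b}$ in $\Upsilon_{a,b}$ on which $\cM$ is unbounded for $p<\tau$, and for every finite $p$ if $b>a^2$ \cite[Proposition~3.3]{LMSV}.

Chalmoukis, Meda and Santagati \cite[Theorem~1.1]{ChMS} then proved that $\cM$ is of weak type $(\tau,\tau)$ when $b<a^2$. Their theorem holds on locally doubling Gromov hyperbolic length spaces whose measure $\mu$ satisfies
\begin{equation}\label{f: pinched}
c\,a^r\le\mu\big(B_r(x)\big)\le C\,b^r\qquad\forall x\quad\forall r\ge1.
\end{equation}
To our knowledge these are the best endpoint results available. They leave open the strong type estimate for every $\tau$ in $(1,2]$, and even the weak type estimate for $\tau=2$.

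We prove that \emph{both parts of \cite[Theorem~3.2]{LMSV} hold with strong type at the endpoint}, whenever that endpoint is greater than $1$ (Theorem~\ref{t: main}). The borderline cases $b=a^2$ and $b=\al^2$ are included. Together with the examples just mentioned, this shows that for $1\le p<\infty$
$$
\text{$\cM$ is bounded on $L^p(\fT)$ for all $\fT\in\Upsilon_{a,b}$}
\quad\Longleftrightarrow\quad b\le a^{\min(p,2)}.
$$
The estimate is optimal in the Lorentz scale: on $\fS_{a,b}$ the operator $\cM$ does not map $L^{\tau,q}$ to $L^{\tau,\infty}$ for any $q>\tau$ (Proposition~\ref{p: Lorentz}). It also needs more than \eqref{f: pinched}. Among trees that satisfy only \eqref{f: pinched}, the strong type estimate can fail when $b<a^2$, and the weak type estimate can fail when $b=a^2$ (Proposition~\ref{p: pinched}).

Our method also applies to a Cartan--Hadamard manifold $X$ with sectional curvature in $[-k_2^2,-k_1^2]$. Here the problem goes back to Str\"omberg \cite[Remark~3]{Str}; see \cite{MPSV} for its history. For $k_2<2k_1$, the weak type estimate at $p=k_2/k_1$ is proved in \cite{ChMS}. We show that $\cM$ is bounded on $L^{k_2/k_1}(X)$ whenever $k_1<k_2\le2k_1$ (Theorem~\ref{t: CH}). In particular, $\cM$ is bounded on $L^2$ on every quarter-pinched Cartan--Hadamard manifold. Str\"omberg's surfaces \cite[Theorem~7.1]{MPSV} show that the exponent cannot be lowered.

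The arguments in \cite{LMSV,ChMS} rest on a uniform lower bound for the volume of balls. We keep the true volume and use the fact that small balls are rare. We represent vertices by nested intervals. If a ball is small, then a fixed proportion of certain intervals is left uncovered a few generations later, and each point of the line can drop out only once. When $\tau=2$ this is combined with an averaging over ancestors and with Hardy's inequality.

Section~\ref{s: prelim} introduces a discrete model that covers both trees and manifolds, and Section~\ref{s: webs} proves the endpoint estimates for it. Trees, including the counterexamples, are treated in Section~\ref{s: trees}, and manifolds in Section~\ref{s: CH}. The letters $c$ and $C$ stand for positive constants that may change from line to line and depend only on the constants in the hypotheses.

\section{Preliminaries}\label{s: prelim}

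Let $\fT$ be a locally finite tree with a distinguished geodesic ray $(\om_n)_{n\ge0}$. The \emph{height} of $x$ is $h(x):=\lim_n\big(n-d(x,\om_n)\big)$. The \emph{predecessor} $p(x)$ is the unique neighbour of $x$ of height $h(x)+1$. We set
$$
s^k(z):=\{y:p^k(y)=z\},\qquad T_z:=\bigcup_{k\ge0}s^k(z),
$$
and call the points of $s^1(z)$ the \emph{successors} of $z$. A set $A$ is an \emph{antichain} if $y\notin T_z$ whenever $y$ and $z$ are distinct points of $A$.

\begin{definition}
Suppose that $\be>1$. A \emph{$\be$-web} is a tree as above, with a reflexive symmetric relation $\sim$, such that for some constant $\kappa\ge1$:
\begin{enumerate}
\item[(W1)] each vertex is related to at most $\kappa$ vertices, and $z\sim z'$ implies that $h(z)=h(z')$ and $p(z)\sim p(z')$;
\item[(W2)] $\sum_{x\in A}\be^{h(x)}\le\kappa\,\be^{h(z)}$ for every $z$ and every antichain $A\subseteq T_z$.
\end{enumerate}
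\end{definition}

Condition (W1) is taken from the spider's webs of \cite{ChMS}, with the root moved to infinity. Condition (W2) is a form of Kraft's inequality, and it implies that $|s^k(z)|\le\kappa\be^k$. On a web we define
$$
P_{i,j}(x):=\bigcup_{z\sim p^i(x)}s^j(z),\qquad B_r(x):=\bigcup_{i+j\le r}P_{i,j}(x),
$$
and $\cM$ denotes the maximal operator associated to these sets $B_r(x)$. A tree in $\Upsilon_{a,b}$, with equality as the relation $\sim$, is a $b$-web with $\kappa=1$. In this case $B_r(x)$ and $\cM$ have their usual meaning.

In the rest of this section and in the next, $\fT$ is a $\be$-web, $1<\al<\be\le\al^2$, and $\ga:=\log_\al\be$. We fix a nonnegative $f$ in $L^\ga(\fT)$ and write
\begin{gather*}
v_r(x):=\al^{-r}|s^r(x)|,\qquad w_r(x):=\al^{-r}|B_r(x)|,\\
U_{i,j}f(x):=\al^{-i-j}\sum_{y\in P_{i,j}(x)}f(y),\qquad U_rf:=\sum_{i+j=r}U_{i,j}f.
\end{gather*}
By (W1), $P_{i,j}(x)\subseteq P_{i+1,j+1}(x)$. So $B_r(x)$ is covered by the sets $P_{i,j}(x)$ with $i+j\in\{r-1,r\}$, and
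\begin{equation}\label{f: reduction}
\cM f\le2\sup_{r\in\BN}\,\frac{U_rf}{w_r}.
\end{equation}
We denote Lebesgue measure on $\BR$ by $\operatorname{Leb}$. A vertex $z$ is called \emph{$k$-thin} if $|s^k(z)|\le\be^k/(2\kappa)$.

\begin{lemma}\label{l: intervals}
There are intervals $I_z\subset\BR$, $z\in\fT$, such that $I_z\subseteq I_{p(z)}$, distinct vertices of equal height have disjoint intervals, and
$$
\be^{h(z)}\le\operatorname{Leb}(I_z)\le\kappa\be^{h(z)}.
$$
Set $e(\xi):=\inf\{h(z):\xi\in I_z\}$ and $\Gamma_k(z):=I_z\setminus\bigcup_{y\in s^k(z)}I_y$. The following hold:
\begin{enumerate}
\item[(i)] if $\xi\in\Gamma_k(z)$, then $h(z)-k<e(\xi)\le h(z)$;
\item[(ii)] $\sum_z\One_{\Gamma_k(z)}\le k$;
\item[(iii)] if $z$ is $k$-thin, then $\operatorname{Leb}(\Gamma_k(z))\ge\be^{h(z)}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(z)$ be the supremum of $\sum_{x\in A}\be^{h(x)}$ over the antichains $A\subseteq T_z$. Then $\be^{h(z)}\le\phi(z)\le\kappa\be^{h(z)}$ and $\sum_{y\in s^1(z)}\phi(y)\le\phi(z)$. Put $I_{\om_n}:=[0,\phi(\om_n))$. The other successors $y$ of $\om_{n+1}$ can be given disjoint half-open intervals of length $\phi(y)$ in $I_{\om_{n+1}}\setminus I_{\om_n}$. Continuing downwards in the same way defines all the intervals.

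If $\xi\in I_z\cap I_y$ and $h(y)\le h(z)-k$, then the ancestor of $y$ of height $h(z)-k$ lies in $s^k(z)$, so $\xi\notin\Gamma_k(z)$. This proves (i). Part (ii) follows, because $\xi$ lies in at most one interval of each height. Finally, if $z$ is $k$-thin, then the intervals removed from $I_z$ have total length at most $|s^k(z)|\,\kappa\be^{h(z)-k}\le\be^{h(z)}/2$.
\end{proof}

Next we apply a maximal operator to each horocyclic slice of $f$. This device is in the spirit of the work of Ionescu \cite{I} and Veca \cite{V} on the uncentred operator.

\begin{lemma}\label{l: slices}
There are nonnegative functions $F_\ell$ on $\BR$, $\ell\in\BZ$, such that $\sum_\ell\|F_\ell\|_\ga^\ga\le C\|f\|_\ga^\ga$ and
\begin{equation}\label{f: slices}
U_{i,j}f(x)\le(\be/\al^2)^j\,\al^{h(x)}F_{h(x)+i-j}(\xi)\qquad\forall\xi\in I_{p^i(x)}.
\end{equation}
Moreover,
\begin{equation}\label{f: Ur}
\|U_rf\|_\ga\le C(r+1)\|f\|_\ga\qquad\forall r\in\BN.
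\end{equation}
\end{lemma}

\begin{proof}
Put $I_z^*:=\bigcup_{z'\sim z}I_{z'}$. By (W1), $I_z^*\subseteq I_{p(z)}^*$ and $\operatorname{Leb}(I_z^*)\le\kappa^2\be^{h(z)}$. Define
$$
g^*(\xi):=\sup_{z\in\fT}\,\One_{I_z}(\xi)\,\be^{-h(z)}\int_{I_z^*}|g|.
$$
The map $g\mapsto g^*$ is bounded on $L^\infty(\BR)$. Suppose that $g\in L^1(\BR)$ and $g^*(\xi)>t>0$. Then $\xi\in I_{z'}^*$ for some $z'$ with $\int_{I_{z'}}|g|>t\be^{h(z')}/\kappa$. The heights of such vertices are bounded above, so we may assume that no proper ancestor of $z'$ has this property. These maximal vertices have disjoint intervals, whence $\operatorname{Leb}\{g^*>t\}\le\kappa^3\|g\|_1/t$. By interpolation, $g\mapsto g^*$ is bounded on $L^\ga(\BR)$.

Set $f_\ell:=\al^{-\ell}\sum_{h(y)=\ell}f(y)\One_{I_y}$ and $F_\ell:=f_\ell^*$. Since $\al^\ga=\be$, we have $\sum_\ell\|f_\ell\|_\ga^\ga\le\kappa\|f\|_\ga^\ga$, which gives the first assertion. If $\xi\in I_{p^i(x)}$ and $\ell=h(x)+i-j$, then
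$$
F_\ell(\xi)\ge\be^{-\ell-j}\,\al^{-\ell}\be^\ell\sum_{y\in P_{i,j}(x)}f(y),
$$
which is \eqref{f: slices}. In particular $U_{i,j}f(x)^\ga\le\int_{I_x}F_{h(x)+i-j}^\ga$. Summing over $x$ gives $\|U_{i,j}f\|_\ga\le C\|f\|_\ga$, and \eqref{f: Ur} follows.
\end{proof}

\section{Endpoint estimates on webs}\label{s: webs}

\begin{theorem}\label{t: sub}
Suppose that $\al<\be<\al^2$, and that $w_k(x)\le Cw_r(x)$ for all $x$ and all $k\le r$. Then $\cM$ is bounded on $L^\ga(\fT)$.
\end{theorem}

\begin{proof}
Let $k(x)\in\{1,2,\dots,\infty\}$ be the least $k$ for which $x$ is $k$-thin. If $r<k(x)$, then
$$
w_r(x)\ge v_r(x)\ge(\be/\al)^r/(2\kappa).
$$
So the part of the supremum in \eqref{f: reduction} with $r<k(x)$ is at most $C\sum_r(\al/\be)^rU_rf(x)$. By \eqref{f: Ur}, this function has $L^\ga$ norm at most $C\|f\|_\ga$.

If $r\ge k(x)=k$, then $w_r(x)\ge c\,w_{k-1}(x)\ge c\,(\be/\al)^k$. Put $F:=\sup_\ell F_\ell$, so that $\|F\|_\ga\le C\|f\|_\ga$. Since $\be<\al^2$, summing \eqref{f: slices} gives $U_rf(x)\le C\al^{h(x)}F(\xi)$ for all $r$ and all $\xi\in I_x$. By Lemma~\ref{l: intervals}~(iii) and (ii),
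\begin{align*}
\sum_x\,\sup_{r\ge k(x)}\Big(\frac{U_rf(x)}{w_r(x)}\Big)^\ga
&\le C\sum_{k\ge1}\Big(\frac\al\be\Big)^{k\ga}\sum_{x:\,k(x)=k}\int_{\Gamma_k(x)}F^\ga\\
&\le C\sum_{k\ge1}k\Big(\frac\al\be\Big)^{k\ga}\|F\|_\ga^\ga\le C\|f\|_\ga^\ga.\qedhere
\end{align*}
\end{proof}

When $\be=\al^2$ there is no decay in \eqref{f: slices}, and all $r+1$ terms of $U_rf$ may matter.

\begin{theorem}\label{t: crit}
Suppose that $\be=\al^2$, that $w_r(x)\ge c$ for all $x$ and $r$, and that $0\le\theta<1$. Assume that
\begin{equation}\label{f: H}
\sum_{t<3R}w_t(x)\le CR\,w_r(x)\qquad\text{and}\qquad\sum_{t<R}v_t(x)\ge cR\,w_r(x)^{-\theta}
\end{equation}
whenever $R$ is a sufficiently large integer, $12R\le r<24R$, and $w_r(x)\le r^2$. Then $\cM$ is bounded on $L^2(\fT)$.
\end{theorem}

\begin{proof}
Fix a large power $R_0$ of $2$. Throughout the proof $R$ ranges over the powers of $2$ with $R\ge R_0$.

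\emph{Step I: reductions.} If $r<12R_0$ or $w_r(x)>r^2$, then $w_r(x)\ge c(1+r)^2$. By \eqref{f: Ur}, the part of the supremum in \eqref{f: reduction} over these radii has squared $L^2$ norm at most
$$
C\sum_r(1+r)^{-4}\|U_rf\|_2^2\le C\|f\|_2^2.
$$
Next suppose that $12R\le r<24R$. The sets $P_{i,r-i}(x)$ lie at different heights, so they are disjoint subsets of $B_r(x)$. By the Cauchy--Schwarz inequality,
$$
\Big(\frac1{w_r(x)}\sum_{i<R}U_{i,r-i}f(x)\Big)^2\le\frac1{|B_r(x)|}\sum_{i<R}\,\sum_{y\in P_{i,r-i}(x)}f(y)^2.
$$
A given $y$ belongs to $P_{i,r-i}(x)$ for at most $\kappa^2\be^i$ vertices $x$. So the sum over $x$ of the right hand side is at most $C\al^{-r}\be^R\|f\|_2^2\le C\al^{-5r/6}\|f\|_2^2$, which is summable in $r$.

Given $R$, call $r$ \emph{admissible} for $x$ if $12R\le r<24R$ and $w_r(x)\le r^2$. Let $E_R$ be the set of vertices that have an admissible radius, and define
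$$
\cM_Rf(x):=\max_{r\text{ admissible}}\,\frac1{w_r(x)}\sum_{i=R}^rU_{i,r-i}f(x)\qquad\forall x\in E_R.
$$
It remains to prove that
\begin{equation}\label{f: goal}
\sum_R\sum_{x\in E_R}\cM_Rf(x)^2\le C\|f\|_2^2.
\end{equation}
In Steps II and III we fix $R$. For $x\in E_R$ we let $w(x)$ be the minimum of $w_r(x)$ over the admissible radii.

\emph{Step II: passing to ancestors.} Define
$$
G_R(\xi):=\sum_{|\ell-e(\xi)|\le26R}F_\ell(\xi)
$$
if $e(\xi)$ is finite, and $G_R(\xi):=0$ otherwise. For a $2R$-thin vertex $u$, let $g(u)$ be the infimum of $G_R$ on $\Gamma_{2R}(u)$. For all other $u$ put $g(u):=0$. By Lemma~\ref{l: intervals}~(iii) and (ii),
\begin{equation}\label{f: g}
\sum_u\be^{h(u)}g(u)^2\le4R\,\|G_R\|_2^2.
\end{equation}
Suppose that $x\in E_R$, $0\le k<R$ and $u=p^k(x)$. By \eqref{f: H},
$$
|s^{2R}(u)|\le|B_{2R+k}(x)|\le CR^3\al^{3R}.
$$
As $\be^{2R}=\al^{4R}$, the vertex $u$ is $2R$-thin, provided that $R_0$ is large enough. If $\xi\in\Gamma_{2R}(u)$, then $|e(\xi)-h(x)|\le2R$, and $\xi\in I_{p^i(x)}$ for every $i\ge R$. For admissible $r$, the indices $h(x)+2i-r$, $R\le i\le r$, are distinct and lie within $24R$ of $h(x)$. Thus \eqref{f: slices} gives
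\begin{equation}\label{f: ancestors}
\cM_Rf(x)\le\frac{\al^{h(x)}}{w(x)}\,g\big(p^k(x)\big),\qquad0\le k<R.
\end{equation}

\emph{Step III: averaging over the ancestors.} Set $\Lambda(u):=\sum_{t<2R}v_t(u)$. For fixed $n$, the sets $s^t(p^k(x))$ with $k+t=n$ are disjoint subsets of $B_n(x)$. Hence, by the first inequality in \eqref{f: H},
$$
\frac1R\sum_{k<R}\al^{-k}\Lambda\big(p^k(x)\big)\le\frac1R\sum_{n<3R}w_n(x)\le Cw(x)\qquad\forall x\in E_R.
$$
The function $t\mapsto(1+t)^{\theta-2}$ is convex and decreasing, and $w(x)\ge c$. By Jensen's inequality,
\begin{equation}\label{f: Jensen}
w(x)^{\theta-2}\le\frac CR\sum_{k<R}\Big(1+\al^{-k}\Lambda\big(p^k(x)\big)\Big)^{\theta-2}.
\end{equation}
The second inequality in \eqref{f: H} shows that, for every $u$ and every $k<R$,
\begin{equation}\label{f: count}
\sum_{x\in E_R\cap s^k(u)}w(x)^{-\theta}\le\frac CR\sum_{t<R}\al^kv_{t+k}(u)\le\frac CR\,\al^k\Lambda(u).
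\end{equation}
We square \eqref{f: ancestors}, write $w^{-2}=w^{\theta-2}w^{-\theta}$, and use \eqref{f: Jensen} and then \eqref{f: count}. This gives
\begin{align*}
\sum_{x\in E_R}\cM_Rf(x)^2
&\le\frac CR\sum_ug(u)^2\sum_{k<R}\frac{\be^{h(u)-k}}{(1+\al^{-k}\Lambda(u))^{2-\theta}}\sum_{x\in E_R\cap s^k(u)}w(x)^{-\theta}\\
&\le\frac C{R^2}\sum_u\be^{h(u)}g(u)^2\sum_{k<R}\frac{\al^{-k}\Lambda(u)}{(1+\al^{-k}\Lambda(u))^{2-\theta}}.
\end{align*}
The terms of the last sum are at most $\min(t,t^{\theta-1})$, where $t=\al^{-k}\Lambda(u)$ runs through a geometric progression. Since $\theta<1$, that sum is bounded independently of $u$ and $R$. By \eqref{f: g},
\begin{equation}\label{f: single}
\sum_{x\in E_R}\cM_Rf(x)^2\le\frac CR\,\|G_R\|_2^2.
\end{equation}

\emph{Step IV: summing over $R$.} We use Hardy's inequality, centred at $e(\xi)$. By the Cauchy--Schwarz inequality,
$$
\frac{G_R(\xi)^2}R\le C\sum_{|\ell-e(\xi)|\le26R}\Big(\frac{1+|\ell-e(\xi)|}R\Big)^{1/2}F_\ell(\xi)^2.
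$$
Summing the geometric series in $R$, we get $\sum_RR^{-1}G_R^2\le C\sum_\ell F_\ell^2$. Now \eqref{f: goal} follows from \eqref{f: single} and Lemma~\ref{l: slices}.
\end{proof}

\begin{corollary}\label{c: cones}
Suppose that $1<\al<\be\le\al^2$, and that $\fT$ is a $\be$-web with $|s^k(x)|\ge c\al^k$ for all $x$ and $k$. Then $\cM$ is bounded on $L^\ga(\fT)$, where $\ga=\log_\al\be$.
\end{corollary}

\begin{proof}
For $k\le r$, the sets $s^{r-k}(y)$, $y\in B_k(x)$, are disjoint subsets of $B_r(x)$. Hence $w_r(x)\ge c\,w_k(x)$. Also $w_t\ge v_t\ge c$. So either Theorem~\ref{t: sub} applies, or Theorem~\ref{t: crit} applies with $\theta=0$.
\end{proof}

\section{Boundedness of $\cM$ on trees}\label{s: trees}

\begin{theorem}\label{t: main}
Let $\fT$ be a tree in $\Upsilon_{a,b}$, where $2\le a<b$.
\begin{enumerate}
\item[(i)] If $b\le a^2$, then $\cM$ is bounded on $L^p(\fT)$ for every $p\in[\tau,\infty]$.
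\item[(ii)] If \eqref{f: lower} holds for some positive $c$ and $\al$ with $\al<b\le\al^2$, then $\cM$ is bounded on $L^p(\fT)$ for every $p\in[\log_\al b,\infty]$.
\end{enumerate}
The bounds depend only on $a$ and $b$ in \textup{(i)}, and only on $b$, $\al$ and $c$ in \textup{(ii)}.
\end{theorem}

By interpolation with $L^\infty$, only the endpoints need proof. Part (i) is Corollary~\ref{c: cones} with $\al=a$ and $\be=b$. For (ii) we must derive the hypotheses of Theorems~\ref{t: sub} and~\ref{t: crit} from \eqref{f: lower}. This takes three lemmas, in which the hypotheses of (ii) are in force.

Put $\si_r(x):=\al^{-r}|S_r(x)|$. Since $|S_{r+1}(x)|\ge2|S_r(x)|$, there is $c_0>0$ such that
\begin{equation}\label{f: sigma}
c_0\le\si_r(x)\le w_r(x)\le2\si_r(x),\qquad\si_{r-t}(x)\le\al^t\si_r(x)\quad(0\le t\le r).
\end{equation}
When we say that $\fT$ is \emph{rooted at $x$}, we mean that $p(y)$ is the neighbour of $y\ne x$ closer to $x$, and that $s^j$, $T_y$ and $v_j$ are defined accordingly. We then abbreviate $d(x,y)$, $S_k(x)$ and $\si_k(x)$ to $|y|$, $S_k$ and $\si_k$. Every vertex still has at least two successors, and $|s^j(y)|\le2b^j$. Moreover,
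\begin{equation}\label{f: sphere}
S_n(y)\subseteq\bigcup_{i\le\min(n,|y|)}s^{n-i}\big(p^i(y)\big).
\end{equation}
We count pairs in two ways, as in \cite[Lemma~5.1]{NT}. The sum of $|s^{n-i}(p^i(y))|$ over $y\in S_k$ is at most $2b^i|S_{k+n-2i}|$, and also at most $2b^{n-i}|S_k|$. Use the first bound for $i\le n/2$ and the second for $i>n/2$. With $\rho:=b/\al^2$, we obtain
\begin{equation}\label{f: pairs}
\al^{-k}\sum_{y\in S_k}\si_n(y)\le2\sum_{i\le n/2}\rho^i\si_{k+n-2i}+4\rho^{n/2}\si_k.
\end{equation}

\begin{lemma}\label{l: monotone}
If $b<\al^2$, then $\si_k(x)\le C\si_r(x)$ for all $x$ and all $k\le r$.
\end{lemma}

\begin{proof}
Root $\fT$ at $x$. Choose $k\le r$ with $\si_k$ maximal, and put $n:=r-k$. The left hand side of \eqref{f: pairs} is at least $c_0\si_k$. Fix $L$ such that $2\sum_{i\ge L}\rho^i+4\rho^L\le c_0/2$. If $n\ge2L$, then \eqref{f: pairs} and \eqref{f: sigma} give
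$$
\frac{c_0}2\,\si_k\le2\sum_{i<L}\si_{r-2i}\le C\si_r.
$$
If $n<2L$, then $\si_k\le\al^{2L}\si_r$.
\end{proof}

In the next two lemmas $b=\al^2$ and $\al>2$. We define $\theta\in(0,1)$ by $\al^\theta=\al/2$.

\begin{lemma}\label{l: cone}
The following hold, whether $\fT$ is oriented by a ray or rooted at a vertex:
\begin{enumerate}
\item[(i)] $c_0\le\al^{-m}\si_{n-2m}(y)+2\al^{\theta m}v_n(y)$ for $0\le2m\le n$;
\item[(ii)] if $N$ is sufficiently large, $W\le N^3$ and $\sum_{t<N}\si_t(y)\le NW$, then $\sum_{t<N}v_t(y)\ge cNW^{-\theta}$;
\item[(iii)] $\si_{r-t}(x)\le C(1+t)\,\si_r(x)$ for $0\le t\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (i), put $y_0:=y$. For $k<m$, let $y_{k+1}$ be a successor of $y_k$ with the fewest descendants in $s^n(y)$. Then $|s^{n-k}(y_k)|\le2^{-k}|s^n(y)|$. A point of $S_{n-m}(y_m)$ outside $T_y$ belongs to $S_{n-2m}(y)$. A point of $S_{n-m}(y_m)$ in $T_y$ belongs to $s^{n-2m+k}(y_k)$ for some $k\le m$, and
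$$
|s^{n-2m+k}(y_k)|\le2^{-2(m-k)}|s^{n-k}(y_k)|\le2^{k-2m}|s^n(y)|.
$$
Therefore $c_0\al^{n-m}\le|S_{n-2m}(y)|+2^{1-m}|s^n(y)|$, which is (i).

In (ii), note that $W\ge c_0$, and let $m$ be the least integer with $\al^m\ge4W/c_0$. For large $N$ we have $2m\le N/2$. Summing (i) over $2m\le n<N$ gives
$$
\frac{c_0N}2\le\frac{c_0N}4+CW^\theta\sum_{t<N}v_t(y),
$$
which proves (ii).

For (iii), root $\fT$ at $x$. Suppose that the maximum of $\si_{r-t}/(1+t)$ is attained at $t=n$, and put $k:=r-n$. Then $\si_j\le\si_k$ for $k\le j\le r$, and it suffices to show that $\si_k\le C(1+n)\si_r$. Let $m$ be the least integer with $\al^m\ge2(n+6)/c_0$. If $2m>n$, then $n\le C$ and \eqref{f: sigma} suffices. Otherwise we sum (i) over $y\in S_k$ and apply \eqref{f: pairs}, with $n-2m$ in place of $n$. This gives
$$
c_0\si_k\le\al^{-m}(n+6)\,\si_k+2\al^{\theta m}\si_r,
$$
so $\si_k\le C(1+n)^\theta\si_r$.
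\end{proof}

The factor $1+t$ in (iii) is too large for Theorem~\ref{t: crit}. We now remove it on average.

\begin{lemma}\label{l: average}
If $r$ is sufficiently large and $\si_r(x)\le r^2$, then
$$
\sum_{t\le r/4}\si_t(x)\le Cr\,\si_r(x).
$$
\end{lemma}

\begin{proof}
Root $\fT$ at $x$, and consider the measure $\la(E):=\sum_{y\in E}\al^{-|y|}$. Put $Z(K):=\la(B_K(x))=\sum_{t\le K}\si_t$ and $q:=\lceil\sqrt r\,\rceil$. We have $Z(0)=1$, and $Z(r)\le Cr^4$ by Lemma~\ref{l: cone}~(iii). So there is an integer $K\in[r/4,r/3]$ with $Z(K+q)\le2Z(K)$, for otherwise $Z(r)\ge2^{c\sqrt r}$. Write $Z:=Z(K)$ and $B:=B_K(x)$. We shall prove that $Z\le Cr\si_r$.

The identity $\al^{-|y|}v_j(y)=\la(s^j(y))$ and \eqref{f: pairs} give, for $j\le q$,
\begin{equation}\label{f: means}
\int_Bv_j(y)\wrt\la(y)\le2Z,\qquad\int_B\si_j(y)\wrt\la(y)\le C(j+1)Z.
\end{equation}
For a large power $J$ of $2$, let $Y_J$ be the set of all $y\in B$ such that
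$$
\big|s^i\big(p^i(y)\big)\big|>b^ii^{-3}\quad\text{for some $i\le|y|$ with $J\le i<2J$}.
$$
Put $\eta:=1-\theta$. We \emph{claim} that
\begin{equation}\label{f: claim}
\la(Y_J)\le CJ^{-\eta^2/2}(\log J)\,Z.
\end{equation}
We may assume that $J\le K$, so that $N:=\lfloor\sqrt J\rfloor\le q$. Discard from $Y_J$ the points $y$ that have one of the following properties:
\begin{enumerate}
\item[(a)] $v_j(y)>J^2$ for some $j<N$;
\item[(b)] $\sum_{t<N}\si_t(y)>N^{2+\eta}$;
\item[(c)] $|s^j(p^j(y))|<b^jJ^{-6}$ for some $j<N$.
\end{enumerate}
By \eqref{f: means} and Chebyshev's inequality, (a) removes measure at most $2NJ^{-2}Z$, and (b) removes measure at most $CN^{-\eta}Z$.

For (c), fix $i\in[J,2J)$ and $j<N$. Consider the vertices $u$ with $|u|+i\le K$ and $|s^i(u)|>b^ii^{-3}$. The number of points of $s^i(u)$ that satisfy the inequality in (c) for this $j$ is at most
$$
2b^{i-j}\,b^jJ^{-6}\le16J^{-3}|s^i(u)|.
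$$
The sets $s^i(u)$ are disjoint subsets of $B$, and $|y|$ is constant on each of them. Summing over $u$, $i$ and $j$, we see that (c) removes measure at most $16NJ^{-2}Z$.

Let $Y'$ be what is left of $Y_J$. Suppose that $y'$ and $y=p^j(y')$ both belong to $Y'$, with $j<N$. Then $b^jJ^{-6}\le|s^j(y)|\le\al^jJ^2$, so $\al^j\le J^8$. It follows that the sets $s^t(y)$, with $y\in Y'$ and $t<N$, overlap at most $1+8\log_\al J$ times. They are all contained in $B_{K+q}(x)$. On the other hand, Lemma~\ref{l: cone}~(ii) with $W=N^{1+\eta}$ gives $\sum_{t<N}v_t(y)\ge cN^{\eta^2}$ for $y\in Y'$. Hence
$$
cN^{\eta^2}\la(Y')\le\sum_{y\in Y'}\sum_{t<N}\la\big(s^t(y)\big)\le C(\log J)\,Z,
$$
and \eqref{f: claim} follows.

By the claim, there is a constant $J_0$ such that $G:=B\setminus\bigcup_{J\ge J_0}Y_J$ satisfies $\la(G)\ge Z/2$. By the definition of $Y_J$,
$$
|G\cap s^i(u)|\le Cb^i(1+i)^{-3}\qquad\forall u\in\fT\quad\forall i\in\BN.
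$$
Using this bound, \eqref{f: sigma}, \eqref{f: sphere} and Lemma~\ref{l: cone}~(iii), we conclude that
\begin{align*}
\frac{c_0Z}2&\le\al^{-r}\sum_{y\in G}|S_{r-|y|}(y)|
\le\al^{-r}\sum_{k\le K}\sum_{i\le k}\,\sum_{y\in G\cap S_k}\big|s^{r-k-i}\big(p^i(y)\big)\big|\\
&\le C\al^{-r}\sum_{k\le K}\sum_{i\le k}\frac{b^i\,|S_{r-2i}|}{(1+i)^3}
\le Cr\sum_{i\le K}\frac{\si_{r-2i}}{(1+i)^3}\le Cr\,\si_r.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}~\textup{(ii)}]
Orient $\fT$ by a ray and regard it as a $b$-web. If $b<\al^2$, apply Lemma~\ref{l: monotone}, \eqref{f: sigma} and Theorem~\ref{t: sub}. If $b=\al^2$ and $\al\le2$, then $|s^k(x)|\ge2^k\ge\al^k$, and Corollary~\ref{c: cones} applies.

Finally, suppose that $b=\al^2$ and $\al>2$. Let $R$ be large, $12R\le r<24R$ and $w_r(x)\le r^2$. Lemma~\ref{l: average} and \eqref{f: sigma} give the first inequality in \eqref{f: H}. The second then follows from Lemma~\ref{l: cone}~(ii), with $N=R$ and $W=Cw_r(x)\le R^3$. So Theorem~\ref{t: crit} applies.
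\end{proof}

\begin{remark}
The trees built in the proof of \cite[Proposition~3.4]{LMSV} satisfy the hypotheses of Theorem~\ref{t: main}~(ii), and that proof shows that $\cM$ is unbounded on them for $p<\log_\al b$. Their range of boundedness is therefore the closed interval $[\log_\al b,\infty]$. The statement given there excludes the endpoint, but its proof does not treat strong type at that exponent.
\end{remark}

We turn to sharpness. In the tree $\fS_{a,b}$ of \cite{LMSV}, the vertices of positive height have $b$ successors and all the others have $a$ successors. If $h(x)=-m\le0$ and $n\ge0$, then
$$
|S_{m+n}(x)|\le\sum_{i\le m+n}\big|s^{m+n-i}\big(p^i(x)\big)\big|\le2a^{m+n}+\sum_{k=1}^nb^{\min(k,n-k)}a^{(n-2k)_+}.
$$
Consequently,
\begin{equation}\label{f: Stromberg}
|B_{m+n}(x)|\le
\begin{cases}
Ca^{m+n}&\text{if }b<a^2,\\
C(a^m+n)\,a^n&\text{if }b=a^2.
\end{cases}
\end{equation}

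\begin{proposition}\label{p: Lorentz}
Suppose that $2\le a<b\le a^2$ and $1\le q_1,q_2\le\infty$.
\begin{enumerate}
\item[(i)] $\cM$ is bounded from $L^{\tau,q_1}(\fS_{a,b})$ to $L^{\tau,\infty}(\fS_{a,b})$ if and only if $q_1\le\tau$.
\item[(ii)] If $b<a^2$, then $\cM$ is bounded from $L^{\tau,q_1}(\fS_{a,b})$ to $L^{\tau,q_2}(\fS_{a,b})$ if and only if $q_1\le\tau\le q_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are sufficient by Theorem~\ref{t: main}. To see that they are necessary, take vertices $z_1,\dots,z_n$ of height $n$ and put
\begin{equation}\label{f: test}
f_n:=\sum_{\ell=1}^na^\ell\,\One_{s^{n-\ell}(z_\ell)}.
\end{equation}
This function takes the value $a^\ell$ at $b^{n-\ell}$ points, so $\|f_n\|_{\tau,q_1}\le Cn^{1/q_1}a^n$. We choose the $z_\ell$ so that $\cM f_n\ge c$ on at least $nb^n$ points. Then $\|\cM f_n\|_{\tau,\infty}\ge cn^{1/\tau}a^n$, which forces $q_1\le\tau$.

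If $b<a^2$, take the $z_\ell$ distinct. For $x\in s^n(z_\ell)$ we have $f_n(p^\ell(x))=a^\ell$, so $\cM f_n(x)\ge c$ by \eqref{f: Stromberg}.

If $b=a^2$, take all the $z_\ell$ equal to one vertex $z$, and put $m:=\lceil\log_an\rceil$. Suppose that $x\in s^{n+m}(z)$ and $0\le j<n/2$. The set $s^j(p^{n+m-j}(x))$ lies in $B_{n+m}(x)$ and consists of $b^j$ points at which $f_n=a^{n-2j}$. So the sum of $f_n$ over $B_{n+m}(x)$ is at least $na^n/2$. By \eqref{f: Stromberg}, $\cM f_n\ge c$ on $s^{n+m}(z)$, which has $a^mb^n\ge nb^n$ points.

Finally, let $b<a^2$, and let $E$ consist of one vertex of each height $1,\dots,n$. By \eqref{f: Stromberg}, $|\{\cM\One_E>ca^{-\ell}\}|\ge b^\ell$ for $\ell=1,\dots,n$. Hence $\|\cM\One_E\|_{\tau,q_2}\ge cn^{1/q_2}$, whereas $\|\One_E\|_{\tau,q_1}\le Cn^{1/\tau}$. This forces $q_2\ge\tau$.
\end{proof}

\begin{proposition}\label{p: pinched}
Let $a$ and $b$ be integers with $2\le a<b\le a^2$. There is a tree whose counting measure satisfies \eqref{f: pinched} and on which:
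\begin{enumerate}
\item[(i)] $\cM$ is unbounded on $L^\tau$, if $b<a^2$;
\item[(ii)] $\cM$ is unbounded from $L^{2,q}$ to $L^{2,\infty}$ for every $q>1$, if $b=a^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
To prove (i), root $\fT_b$ at $o$. For each $n\in\{2,4,8,\dots\}$ and each vertex $u$ of $\fT_b$ with $|u|=n$, attach a copy of the subtree $T_z$ of $\fS_{a,b}$, where $h(z)=n$, by identifying $z$ with $u$. All valences in the new tree are at least $a+1$, which gives the lower bound in \eqref{f: pinched}. If $y$ is any vertex and $t=|y|+j$, then
$$
|s^j(y)|\le2b^j\Big(1+\sum_{n\le t}(a/b)^{(t-2n)_+}\Big)\le Cb^j,
$$
because $n$ runs over powers of $2$. With \eqref{f: sphere}, this gives the upper bound.

Let $x$ lie in the copy attached at $u$, at distance $n$ from $u$. By \eqref{f: Stromberg},
$$
|B_{2n}(x)|\le Ca^{2n}+|B_n(u)|\le Ca^{2n}.
$$
So $\cM\One_{\{o\}}\ge ca^{-2n}$ on at least $b^{2n}$ points of $S_{2n}(o)$. This holds for infinitely many $n$, so $\cM\One_{\{o\}}\notin L^\tau$.

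For (ii), delete from $\fS_{a,b}$ all vertices of negative height. The upper bound in \eqref{f: pinched} is clear. The lower bound holds because $B_r(x)$ contains the $b^j$ points of $s^j(p^j(x))$, where $j=\lfloor r/2\rfloor$. If $h(x)=0$, then $|B_n(x)|\le2\sum_{j\le n/2}b^j\le4a^n$. Take $f_n$ as in \eqref{f: test}, with all the $z_\ell$ equal to $z$. As before, the sum of $f_n$ over $B_n(x)$ is at least $na^n/2$ for every $x\in s^n(z)$. Thus $\|\cM f_n\|_{2,\infty}\ge cna^n$, whereas $\|f_n\|_{2,q}\le Cn^{1/q}a^n$.
\end{proof}

\section{Cartan--Hadamard manifolds}\label{s: CH}

On a Riemannian manifold $X$ we write $B_r^X(q)$ for the geodesic balls, and $\cM^X$ for the centred maximal operator, taken over all radii $r>0$, with respect to the Riemannian volume.

\begin{theorem}\label{t: CH}
Let $X$ be a complete simply connected manifold of dimension $n\ge2$ with sectional curvature in $[-k_2^2,-k_1^2]$, where $0<k_1<k_2\le2k_1$. Then $\cM^X$ is bounded on $L^p(X)$ for every $p\in[k_2/k_1,\infty]$.
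\end{theorem}

As in \cite{ChMS}, we discretise $X$. In order to obtain (W2) we place nets on horospheres, and link them as in Christ's construction of dyadic cubes \cite{Ch}.

\begin{proof}
After rescaling the metric we may assume that $e^{k_1}\ge10$. Put $\al:=e^{(n-1)k_1}$ and $\be:=e^{(n-1)k_2}$. Then $\al<\be\le\al^2$ and $\ga:=\log_\al\be=k_2/k_1$.

\emph{Step I: horospheres.} Fix $o\in X$ and a point $\om$ at infinity. Let $-h$ be the Busemann function of $\om$ that vanishes at $o$, and let $\Phi_t$ be the unit speed flow along the geodesics towards $\om$. Thus $h\circ\Phi_t=h+t$. We use three classical facts. The first two are in \cite{HI}; for the third see \cite[Chapter~III.H]{BH}.
\begin{enumerate}
\item[(F1)] The function $h$ is $C^2$. If $t\ge0$ and $V$ is tangent to a level set of $h$, then $e^{-k_2t}|V|\le|\mathrm d\Phi_tV|\le e^{-k_1t}|V|$.
\item[(F2)] Two points of a horosphere that are at distance $d$ in $X$ are at intrinsic distance at most $(2/k_2)\sinh(k_2d/2)$.
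\item[(F3)] There is a constant $\de$ such that each side of a geodesic triangle, possibly with one vertex at infinity, lies within distance $\de$ of the union of the other two.
\end{enumerate}
For $\ell\in\BZ$, let $H_\ell:=\{h=\ell\}$, with its induced measure $\mu_\ell$, and let $\pi_\ell:X\to H_\ell$ be the projection along the flow. Denote by $d_\ell(q,q')$ the intrinsic distance in $H_\ell$ between $\pi_\ell q$ and $\pi_\ell q'$. By (F1), $d_{\ell+1}\le d_\ell/10$, and for Borel sets $E\subseteq H_\ell$ and $k\in\BN$,
\begin{equation}\label{f: Jacobian}
\al^k\mu_\ell(E)\le\mu_{\ell-k}(\pi_{\ell-k}E)\le\be^k\mu_\ell(E).
\end{equation}
Every intrinsic ball $D\subset H_\ell$ with radius in $[1/4,3]$ satisfies $c\le\mu_\ell(D)\le C$. Indeed, by (F1) the set $\bigcup_{|t|<1}\Phi_t(D)$ has volume comparable to $\mu_\ell(D)$. This set is contained in a ball of $X$ of radius $4$, and by (F2) it contains a ball of $X$ of fixed radius. The bounds then follow from volume comparison.

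\emph{Step II: the tree.} Let $Z_\ell$ be a maximal $1$-separated subset of $(H_\ell,d_\ell)$ that contains $\Phi_\ell(o)$, and put $\fT:=\bigcup_\ell Z_\ell$. The balls $B_2^X(z)$, $z\in\fT$, cover $X$. By (F2), $\fT$ is uniformly separated in $X$, so a ball of fixed radius contains a bounded number of its points.

For $z\in Z_\ell$, let $p(z)$ be a point of $Z_{\ell+1}$ nearest to $z$ with respect to $d_{\ell+1}$. Then
\begin{equation}\label{f: drift}
d_{\ell+k}\big(z,p^k(z)\big)\le\sum_{i<k}10^{-i}<2.
\end{equation}
Moreover, for $y\in Z_{\ell-k}$ with $k\ge1$, $z\in Z_\ell$ and $q\in X$,
\begin{equation}\label{f: capture}
d_{\ell-k}(q,y)\le1\ \text{ and }\ d_\ell(q,z)<1/4\quad\Longrightarrow\quad p^k(y)=z.
\end{equation}
Indeed, $d_{\ell-1}(q,p^{k-1}(y))\le\sum_{i<k}10^{-i}<2$. So $d_\ell(p^{k-1}(y),z)<1/5+1/4<1/2$, and $z$ is the unique point of $Z_\ell$ nearest to $p^{k-1}(y)$.

Taking $q=y$ in \eqref{f: capture} shows that each $y\in\fT$ has $\Phi_\ell(o)$ as an ancestor for all large $\ell$. So joining each $z$ to $p(z)$ makes $\fT$ a tree, with ray $(\Phi_\ell(o))_{\ell\ge0}$ and height function $h$.

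For $z\in Z_\ell$, let $D_z\subset H_\ell$ be the open intrinsic ball of radius $1/4$ about $z$. By \eqref{f: capture}, $\pi_{\ell-k}D_z$ is covered by the intrinsic unit balls centred at the points of $s^k(z)$. Hence \eqref{f: Jacobian} gives
\begin{equation}\label{f: cones X}
|s^k(z)|\ge c\al^k.
\end{equation}
Now let $A\subseteq T_z$ be an antichain. The sets $\pi_\ell D_y$, $y\in A$, are pairwise disjoint, by \eqref{f: capture} and the separation of the nets. By \eqref{f: drift} they lie in the intrinsic ball of radius $3$ about $z$. By \eqref{f: Jacobian}, $\mu_\ell(\pi_\ell D_y)\ge c\be^{h(y)-\ell}$. This proves (W2).

\emph{Step III: the web.} Put $\Delta:=4+(2/k_2)\sinh\big(k_2(3\de+1)\big)$. For $z,z'\in Z_\ell$, declare that $z\sim z'$ if $d_\ell(z,z')\le\Delta$. In that case $d_{\ell+1}(p(z),p(z'))\le2+\Delta/10\le\Delta$, so (W1) holds. By \eqref{f: cones X} and Corollary~\ref{c: cones}, the maximal operator $\cM$ of this web is bounded on $L^\ga(\fT)$.

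We claim that there is an integer $L$ such that, for all $x,y\in\fT$ and $r\in\BN$,
\begin{equation}\label{f: balls}
d(x,y)\le r-L\quad\Longrightarrow\quad y\in B_r(x)\quad\Longrightarrow\quad d(x,y)\le r+L,
\end{equation}
where $d$ is the distance of $X$. If $y\in P_{i,j}(x)$, then $d(x,y)\le i+j+4+\Delta$ by \eqref{f: drift}. This gives the second implication.

For the first, by (F3) and connectedness there is a point $q$ on the segment $[x,y]$ within distance $\de$ of both $\Phi_t(x)$ and $\Phi_{t'}(y)$, for some $t,t'\ge0$. Then $t+t'\le d(x,y)+2\de$. Put $\ell:=\lceil h(q)+\de\rceil$, $i:=\ell-h(x)$ and $j:=\ell-h(y)$. Both $i-t$ and $j-t'$ belong to $[0,2\de+1]$, so
$$
i+j\le d(x,y)+6\de+2\qquad\text{and}\qquad d(\pi_\ell x,\pi_\ell y)\le6\de+2.
$$
By (F2) and \eqref{f: drift}, $p^i(x)\sim p^j(y)$. Thus $y\in P_{i,j}(x)$, and the claim follows.

\emph{Step IV: conclusion.} We transfer the estimate to $X$ in the manner of \cite[Section~5]{LMSV}. The volume on $X$ is locally doubling. So the supremum of the averages over radii $r\le1$ is of weak type $(1,1)$, by the Vitali covering lemma, and hence is bounded on $L^\ga(X)$.

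Given $f\in L^\ga(X)$, put $g(y):=\int_{B_2^X(y)}|f|$ for $y\in\fT$. H\"older's inequality and bounded overlap give $\|g\|_{L^\ga(\fT)}\le C\|f\|_{L^\ga(X)}$. Suppose that $x\in\fT$, $q\in B_2^X(x)$ and $r>1$, and put $r':=\lceil r\rceil+L+4$. By \eqref{f: balls},
$$
\int_{B_r^X(q)}|f|\le\sum_{y\in B_{r'}(x)}g(y).
$$
By \eqref{f: balls}, the separation of $\fT$ and the Bishop--Gromov inequality,
$$
|B_{r'}(x)|\le C\vol B_{r'+L+3}^X(q)\le C\vol B_r^X(q).
$$
So the average of $|f|$ over $B_r^X(q)$ is at most $C\cM g(x)$. We take the supremum over $r>1$, integrate its $\ga$-th power over $B_2^X(x)$, and sum over $x\in\fT$. This shows that $\cM^X$ is bounded on $L^\ga(X)$. Interpolation with $L^\infty(X)$ completes the proof.
\end{proof}

\end{document}
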